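\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf}
\newcommand{\tz}{\tilde{\mathbf z}}
\newcommand{\tZ}{\tilde{\mathbf Z}}

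\begin{document}

\title[The optimal decay of Gowers norms]{The optimal decay of Gowers norms for the Thue-Morse and Rudin-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $U^s[N]$-norms of the Thue-Morse and Rudin-Shapiro sequences are of exact order $N^{-c_s}$, with implied constants independent of both $N$ and $s$.

We also determine how far $c_s$ lies below the exponent $2^{-s}$ of a random sequence. Up to a relative error exponentially small in $s$, the difference is $\frac{3}{\log 2}s4^{-s}$ for Thue-Morse and $\frac{4}{3\log 2}s4^{-s}$ for Rudin-Shapiro.
\end{abstract}

\maketitle

\section{Introduction}

The Thue-Morse sequence is given by $t(n)=(-1)^{s_2(n)}$, where $s_2(n)$ counts the ones in the binary expansion of $n$. Although an automaton with two states computes it, it passes many tests of randomness. The classical example is the estimate of Gelfond \cite{Gel},
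\[
\sup_{\alpha\in\RR}\Big|\sum_{n<N}t(n)e(\alpha n)\Big|\ll N^{\log 3/\log 4},
\]
in which the exponent is best possible. We are interested in the best possible exponent for the uniformity norms of Gowers \cite{Gow}. Their basic properties can be found in \cite{Tao}.

\begin{definition}
For $f\colon[N]\to\RR$, the Gowers norm of order $s$ is given by
\[
\norm{f}_{U^s[N]}^{2^s}=\EE_{n,\bb h}\prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot\bb h),
\]
where $(n,\bb h)\in\ZZ^{s+1}$ runs over the tuples with all $n+\omega\cdot\bb h$ in $[N]$.
\end{definition}

Konieczny \cite{Kon} proved that for each $s$ there is $c>0$ with
\begin{equation}\label{eq:Kon}
\norm{t}_{U^s[N]}\ll_s N^{-c}.
\end{equation}
This was extended to $q$-multiplicative sequences by Fan and Konieczny \cite{FK}, to automatic sequences by Byszewski, Konieczny and M\"ullner \cite{BKM}, and to other numeration systems by Jelinek \cite{Jel}. It is also a key input in Spiegelhofer's theorem \cite{Spi} that $t$ has level of distribution $1$. In making that theorem explicit, Toumi \cite{Tou} obtained an admissible exponent in \eqref{eq:Kon} of size $2^{-(2+o(1))s^2}$, which is the best explicit value we have found in the literature.

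In the opposite direction, the cubes with $h_1=0$ show that every $\pm1$ sequence has $U^s[N]$-norm $\gg_s N^{-2^{-s}}$, and a random sequence attains this order. Our main result measures the gap between $t$ and a random sequence.

\begin{alphatheorem}\label{thm:TM}
There are absolute constants $C,\eta>0$ and exponents $c_s(t)>0$ such that
\begin{equation}\label{eq:order}
C^{-1}N^{-c_s(t)}\le\norm{t}_{U^s[N]}\le CN^{-c_s(t)}\qquad(s\ge2,\ N\ge1).
\end{equation}
We have $c_s(t)<2^{-s}$ for every $s\ge3$, and
\begin{equation}\label{eq:main}
c_s(t)=2^{-s}-\frac{3}{\log2}\,s4^{-s}+O\big((4+\eta)^{-s}\big).
\end{equation}
\end{alphatheorem}

Since \eqref{eq:order} is uniform in $s$, the order may grow with $N$. In particular, for $s=s(N)\geq 2$ we have $\norm{t}_{U^s[N]}\to0$ if and only if $2^s=o(\log N)$.

The Rudin-Shapiro sequence $r(n)$ equals $+1$ or $-1$ according as the block $\mathtt{11}$ occurs an even or an odd number of times in the binary expansion of $n$. The bound \eqref{eq:Kon} for $r$ is also proved in \cite{Kon}. Its exponential sums are $O(N^{1/2})$, so its $U^2[N]$-norm has the same order as that of a random sequence. This turns out to fail for every higher norm.

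\begin{alphatheorem}\label{thm:RS}
The estimate \eqref{eq:order} holds for $r$, with exponents $c_s(r)>0$. We have $c_s(r)<2^{-s}$ for every $s\ge3$, and for an absolute constant $\eta>0$,
\[
c_s(r)=2^{-s}-\frac{4}{3\log2}\,s4^{-s}+O\big((4+\eta)^{-s}\big).
\]
\end{alphatheorem}

As in \cite{Kon}, we reveal a random cube one binary digit at a time. Write its vertices as $z_0\pm z_1\pm\dots\pm z_s$. There is no cancellation while one of the $s+1$ coordinates $z_i$ has a long run of equal digits. In Section \ref{sec:canc} we show that away from such runs the cancellation is faster than any fixed exponential rate, once $s$ is large. The second term in \eqref{eq:main} comes from the places where a run in one coordinate hands over to a run in another. We compute it in Sections \ref{sec:TM} and \ref{sec:RS} from a renewal equation and a Poisson approximation. Poisson statistics for signed sums are familiar from number partitioning \cite{BCMN}; our version rests on a theorem of Odlyzko \cite{Odl}.

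\subsection*{Notation}
We write $[N]=\{0,\dots,N-1\}$, $\TT=\RR/\ZZ$, $e(x)=e^{2\pi ix}$ and $\Delta_hg(x)=g(x)g(x+h)$. The distance from $x$ to $\ZZ$ is $\norm{x}$, and ``valuation'' means $2$-adic valuation. Implied constants are absolute unless a subscript says otherwise. Null sets are ignored. From now on $f$ stands for either $t$ or $r$, and $s\ge2$.

\section{Existence of the exponents}\label{sec:exist}

For finitely supported $g$ on $\ZZ$, let $\norm{g}_{U^s}$ be the unnormalised Gowers norm, defined by a sum over all cubes. Thus $\norm{f}_{U^s[N]}=\norm{f1_{[N]}}_{U^s}/\norm{1_{[N]}}_{U^s}$.

\begin{lemma}\label{lem:basic}
Let $g,g'\colon\ZZ\to\RR$ be finitely supported and let $Q$ be a positive integer.
\begin{enumerate}
\item[(a)] If $\psi$ is smooth on $\TT$, then $\norm{g\,\psi(\cdot/Q)}_{U^s}\ll_\psi\norm{g}_{U^s}$.
\item[(b)] If $I$ is an interval, then $\norm{g1_I}_{U^s}\ll\norm{g}_{U^s}$.
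\item[(c)] If $g$ is supported on $[0,Q/2)$ or on $[Q/2,Q)$, then the function $Qa+b\mapsto g'(a)g(b)$, where $b\in[Q]$, has norm $\norm{g'}_{U^s}\norm{g}_{U^s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by a character preserves the norm, so (a) follows by expanding $\psi$ in a Fourier series. For $s=2$, (b) is M.~Riesz's theorem that partial Fourier sums are uniformly bounded on $L^4(\TT)$. The general case follows from
\begin{equation}\label{eq:ind}
\norm{g}_{U^s}^{2^s}=\sum_h\norm{\Delta_hg}_{U^{s-1}}^{2^{s-1}},
\end{equation}
since $\Delta_h1_I$ is the indicator of an interval. In (c), cubes are characterised by the relations $n_1+n_4=n_2+n_3$ along their two-dimensional faces. On the support in question, such a relation holds if and only if it holds for both $a$ and $b$.
\end{proof}

\begin{proposition}\label{prop:order}
There are $c_s=c_s(f)>0$ with $\norm{f}_{U^s[N]}\asymp N^{-c_s}$. If $s\ge3$, then $c_s<2^{-s}$.
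\end{proposition}
\begin{proof}
Put $S(N)=\norm{f1_{[N]}}_{U^s}\in[1,N]$, and let $Q,Q'$ be powers of $2$. On either half of the range $b\in[Q]$, the function $f(Qa+b)$ equals $f(a)f(b)$ or $(-1)^af(a)f(b)$. Hence $S(QQ')\ll S(Q)S(Q')$ by Lemma \ref{lem:basic}.

Fix a smooth $\psi$ on $\TT$, supported in $(0,1/2)$ and equal to $1$ on $[1/4,3/8]$. Let $Q\ge8$. As $f(Q/4+b)=f(1)f(b)$ for $b\in[Q/8]$, the same lemma gives
\[
S(QQ')\gg S(Q')\norm{f1_{[Q]}\psi(\cdot/Q)}_{U^s}\gg S(Q')S(Q/8)\gg S(Q')S(Q).
\]
For $Q<8$ this bound follows from part (b). Therefore $\log S(2^L)$ is additive in $L$ up to $O(1)$, and Fekete's lemma gives $S(2^L)\asymp2^{\alpha L}$ for some $\alpha\in[0,1]$. By part (b), $S(N)\asymp N^\alpha$ for all $N$. The same argument gives $\norm{1_{[N]}}_{U^s}\asymp N^{(s+1)/2^s}$. This proves the first claim, with $c_s>0$ by \cite{Kon}.

Now let $s\ge3$, $N=2^L$ and $h=2^a$ with $3\le a\le L-2$. The function $\Delta_hf$ is constant on the set where $n\bmod2^{a+2}<2^{a-1}$. Multiply it by $\psi_1(n/2^{a+2})$, where $\psi_1\ge0$ is smooth, supported in $(0,1/8)$ and equal to $1$ on $[1/32,1/16]$. Part (a) shows that $\norm{\Delta_h(f1_{[N]})}_{U^{s-1}}^{2^{s-1}}\gg_sN^s$. By \eqref{eq:ind}, $\norm{f}_{U^s[N]}^{2^s}\gg_s(\log N)/N$, so $2^sc_s<1$.
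\end{proof}

To find $c_s$ we pass to a stationary model. Define $\phi=\phi_f$ on $\TT$ by
\[
\phi_t=1-2\cdot1_{[1/2,1)},\qquad\phi_r=1-2\cdot1_{[3/4,1)}.
\]
For sign vectors $\sigma=(\sigma_0,\dots,\sigma_s)\in\{\pm1\}^{s+1}$, put
\[
f_m(x)=\prod_{l=1}^m\phi(x/2^l),\qquad F(\bb z)=\prod_{\sigma:\ \sigma_0=1}\phi(\sigma\cdot\bb z).
\]
Let the \emph{digits} $\bb e_l\in\{0,1\}^{s+1}$, $l\in\ZZ$, be independent and uniform, and let $\bb Z_j=\sum_{l<j}2^{l-j}\bb e_l$. Then $\bb Z_j$ is uniform in $[0,1)^{s+1}$ and $2\bb Z_{j+1}\equiv\bb Z_j\bmod1$. Hence
\[
A(L):=\EE\prod_{j=1}^LF(\bb Z_j)=\norm{f_L}_{U^s(\RR/2^L\ZZ)}^{2^s}.
\]

\begin{lemma}\label{lem:A}
We have $A(L)\asymp_s\lambda^L$, where $\lambda=2^{-2^sc_s}$.
\end{lemma}
\begin{proof}
On $[0,2^L)$ we have $t_L(x)=t(\floor{x})$ and $r_L(x)=r(\floor{2x})$. So $A(L)^{1/2^s}$ is the norm of $f(\floor{x})$ on $\RR/Q\ZZ=[0,Q)$, with $Q=2^L$ or $2^{L+1}$. If $g$ is supported on one half of $[Q]$ and $\psi$ on one half of $\TT$, then, as in Lemma \ref{lem:basic}(c), $g(\floor x)\psi(x)$ has norm $Q^{-(s+1)/2^s}\norm{g}_{U^s}\norm{\psi}_{U^s(\TT)}$. For the upper bound, split $f(\floor x)$ into four such functions. For the lower bound, multiply it by $\psi(x)$ and then by $\psi(\floor x/Q)$, with $\psi$ as in the preceding proof. Each step increases the norm by at most a constant factor, because $\floor{\cdot}$ maps cubes in the support of $\psi(x)$ to cubes. The resulting norm is $\gg_sQ^{-(s+1)/2^s}S(Q/8)$.
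\end{proof}

We will need the jumps of the $2^m$-periodic step function $f_m$, all of which lie in $\frac12\ZZ$. Let $\chi=\chi_f$ be the completely multiplicative function on $\ZZ\setminus\{0\}$ given, for odd $n$, by $\chi_t(2^\nu n)=(-1)^\nu$ and $\chi_r(2^\nu n)=(-1)^{\nu+(n-1)/2}$. Write $p(x)=f_m(x+)f_m(x-)$. Comparing binary expansions, we find for $n\in\ZZ$ that
\begin{equation}\label{eq:jumps}
\begin{aligned}
p(n)&=-\chi(n),&\quad p(n+\tfrac12)&=1&&\text{if }f=t,\\
p(n)&=\chi(n),&p(n+\tfrac12)&=(-1)^n&&\text{if }f=r,
\end{aligned}
\end{equation}
where the formulae for $p(n)$ require $2^{m-1}\nmid n$.

\section{Cancellation}\label{sec:canc}

Say that coordinate $i$ is \emph{constant} on an interval $B\subset\ZZ$ if the digits $e_{l,i}$, $l\in B$, are all equal. Put $D=\floor{\sqrt s}$, and call a time $j\in\ZZ$ \emph{free} if no coordinate is constant on $[j-s+D,j-D)$. A \emph{constraint} is a function of the digits in a finite interval $B$ which is bounded by $1$ and vanishes unless some coordinate is constant on $B$. This section is devoted to the following estimate.

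\begin{proposition}\label{prop:canc}
Let $\delta>0$, $s\ge s_0(\delta)$ and $L\ge s$. Let $\Psi$ be a finite product of constraints, and let $\cG$ be the event that at least $\delta L$ times in $[L]$ are free. Then
\[
\Big|\EE\,\Psi\,1_\cG\prod_{j=1}^LF(\bb Z_j)\Big|\le2^{-10L}.
\]
\end{proposition}

\subsection{Three lemmas}
Let $\Gamma$ be the lattice of $\bb z\in\RR^{s+1}$ with $\sigma\cdot\bb z\in\ZZ$ for all $\sigma$. It lies between $\ZZ^{s+1}$ and $\frac12\ZZ^{s+1}$. The coordinates $n=z_0-\sum_{i\ge1}z_i$ and $h_i=2z_i$ identify $\Gamma$ with $\ZZ^{s+1}$, and turn the forms $\sigma\cdot\bb z$ with $\sigma_0=1$ into $n+\omega\cdot\bb h$. Rank and independence \emph{mod $2$} refer to sign vectors as linear forms on $\Gamma/2\Gamma$. Forms which are independent mod $2$ extend to a system of coordinates on $\Gamma/2^m\Gamma$.

We use three standard facts. If $\bb z\in\TT^{s+1}$ is uniform, then its products with linearly independent integer vectors are independent and uniform. A subspace of dimension $n$ contains at most $2^n$ sign vectors. A sum of $n$ non-zero reals with independent random signs takes any given value with probability at most $n^{-1/2}$ \cite{Erd}.

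Two sign vectors are \emph{close} if they differ in at most $s/100$ coordinates. We say that $\sigma,\sigma'$ are \emph{far} if $\sigma$ is close to neither of $\pm\sigma'$. A \emph{subcube} is a set of sign vectors obtained by fixing some coordinates.

\begin{lemma}\label{lem:typical}
For every integer $K\ge1$ there is $C$ with the following property. Let $d\ge2$, $\e=1/(4d)$ and $s\ge s_0(K,d)$. Put $\Omega(\bb z)=\{\sigma:\norm{\sigma\cdot\bb z}\le2^{(2\e-1)s}\}$, and call $\bb z\in\TT^{s+1}$ \emph{typical} if:
\begin{enumerate}
\item[(a)] the set $\cE$ of differences of close pairs in $\Omega(\bb z)$ has at most $C$ elements;
\item[(b)] any $n\le d$ pairwise far elements of $\Omega(\bb z)$ have rank mod $2$ at least $n-C$;
\item[(c)] for each subcube $Q$ with at most $d$ fixed coordinates and each arc $I$ of length at least $2^{(\e-1)s}$, the number of $\sigma\in Q$ with $\sigma\cdot\bb z\in I$ lies between $\frac12|Q||I|$ and $2|Q||I|$.
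\end{enumerate}
Then the atypical points are covered by dyadic cubes of side $2^{-2s}$ and total measure at most $2^{-Ks}$.
\end{lemma}
\begin{proof}
We show that, outside a set of measure $2^{-Ks}$, conditions (a) and (b) hold with the threshold in $\Omega(\bb z)$ doubled, and (c) holds with the factors $0.9$ and $1.1$ for dyadic arcs of one fixed length between $2^{(\e-1)s}/200$ and $2^{(\e-1)s}/100$. Every point within $2^{-2s}$ of such a point is typical, so this suffices.

(a) At most $2^{s/10}$ vectors $\bb a$ are differences of close pairs, and those in $\cE$ satisfy $\norm{\bb a\cdot\bb z}\le2^{-s/2}$. So $\cE$ has rank at least $3K+3$ with probability at most $2^{-(K+1)s}$. Otherwise $|\cE|\le3^{3K+2}$.

(b) From a family violating (b), choose a basis of its real span. If the basis has $n'$ elements, it lies in $\Omega(\bb z)$ with probability at most $2^s2^{-n'(s+1)}$. It therefore suffices to show that a random $n'$-tuple of sign vectors can serve as such a basis with probability $O_d(2^{-(K+3)s})$.

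This bounds the probability that its rank mod $2$ is at most $n'-K-3$. So we may assume that the family has more than $C-K-3$ further members. By Cramer's rule there are $O_d(1)$ choices for their coefficients in the basis, and we fix one. Put $n_0=4^{K+4}$. A combination with at least $n_0$ non-zero coefficients is a sign vector with probability at most
\begin{equation}\label{eq:LO}
(2n_0^{-1/2})^{s}=2^{-(K+3)s}.
\end{equation}
Suppose then that each member has fewer non-zero coefficients, and take $C=K+3+2^{100(K+3)n_0}$. We can successively select $100(K+3)$ of the further members, each involving a basis vector not involved in the earlier ones. (A similar selection is used in \cite{GHK}.) Reveal the basis vectors in this order.

If a selected member $\sigma'$ involves two or more new basis vectors, each of its coordinates equals $\pm1$ with conditional probability at most $3/4$. Otherwise $\sigma'=a\sigma+\bb u$, with $\sigma$ new and $\bb u$ known. Both values of $\sigma_i$ are allowed only if $|a|=1$ and $u_i=0$, in which case $\sigma'_i=a\sigma_i$. As $\sigma,\sigma'$ must be far, at least $s/100$ coordinates of $\sigma$ are forced. Each step thus has conditional probability at most $2^{-s/100}$, as required.

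(c) Let $\mu=|Q||I|\asymp_d2^{\e s}$ and $n=4d(K+3)$, and take an even $q\ge n(n_0+1)$. Expand the $q$-th moment of $\sum_{\sigma\in Q}(1_I(\sigma\cdot\bb z)-|I|)$. There are $O_q(2^{n's})$ tuples of rank $n'$, and each contributes $O_q(|I|^{n'})$. So the ranks $n'\le q-n$ contribute $O_{K,d}(\mu^q2^{-(K+3)s})$. A tuple contributes nothing if one of its members is outside the span of the others. In any remaining tuple of rank above $q-n$, some member therefore involves at least $n_0$ vectors of a basis, and \eqref{eq:LO} gives the same bound. Now apply Markov's inequality and sum over the $O(2^ss^{O(d)})$ pairs $(Q,I)$.
\end{proof}

\begin{lemma}\label{lem:odd}
For each $q\ge0$ there are positive integers $a,b$ with the following property. Let $\xi\in\TT^q$ and $0<\ell<1/b$, and suppose that $\norm{2^a\xi_i}>b\ell$ for all $i$. Then there is an arc $\Theta$ of length at least $2^{-q-1}\ell$ such that the set
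\[
\{\omega\in\{0,1\}^q:x+\omega\cdot\xi\in[0,\ell)\bmod 1\}
\]
is the same for all $x\in\Theta$ and has odd size.
\end{lemma}
\begin{proof}
Join $\omega$ and $\omega'$ if $\norm{(\omega-\omega')\cdot\xi}\le\ell$, and suppose that all components of this graph have even size. Let $H\le\TT^q$ be the subgroup annihilated by the differences of joined pairs. There are $O_q(1)$ possibilities for $H$, and the Smith normal form provides $\xi^*\in H$ within $O_q(\ell)$ of $\xi$. After perturbing $\xi^*$ in $H$, each $\xi_i^*$ either is irrational or has order $O_q(1)$. For suitable $a,b$, the hypothesis implies that none of these orders is a power of $2$, including $1$.

The group generated by the $\xi_i^*$ has cyclic torsion. It therefore maps to the multiplicative group of the field $\overline{\FF}_2(X_1,\dots,X_q)$ with kernel a $2$-group. The image of $\prod_i(1+[\xi_i^*])$ in this field is non-zero. But this product vanishes in the group ring over $\FF_2$, since $\omega\cdot\xi^*$ is constant on components. This is a contradiction.

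So some component has odd size. An arc of length $\ell$ which contains one of its points $\omega\cdot\xi$ contains no point of another component. In any tiling of a neighbourhood of the component by half-open arcs of length $\ell$, one tile thus contains an odd number of points. Hence the set in the statement has odd size on a set of $x$ of measure at least $\ell$. It changes at no more than $2^{q+1}$ values of $x$.
\end{proof}

\begin{lemma}\label{lem:fourier}
For each odd $q$ there is $\gamma<1$ such that, for all large $m$, every function $g(n)=\prod_{i=1}^qp(\pm(n-n_i))$ on $\ZZ/2^m\ZZ$, with $n_i\in\ZZ$, has all Fourier coefficients bounded by $\gamma$.
\end{lemma}
\begin{proof}
Choose $3\le\nu\le10q^2$ such that no $n_i-n_{i'}$ has valuation in $[\nu-2,\nu+4]$. Some class modulo $2^{\nu+5}$, say that of $n_1$, contains an odd number of the $n_i$. By \eqref{eq:jumps}, on the classes $n_1+2^\nu a\bmod2^{\nu+5}$ with $a=2,3,4$ we have $g(n)=\pm\chi(a)$, with a common sign. Since $\chi(2)=-\chi(4)$, we have $|\chi(2)+\chi(3)\zeta+\chi(4)\zeta^2|\le\sqrt5$ whenever $|\zeta|=1$. Every Fourier coefficient is therefore at most $1-(3-\sqrt5)2^{-\nu-5}$.
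\end{proof}

\subsection{One window}
Fix $K$, take $C$ from Lemma \ref{lem:typical}, and put $T=2^{8K}$. Choose $k$ large in terms of these, and then a multiple $R$ of $8$ large in terms of $k$. Put $m=2R$, $d=2^m$ and $\e=1/(4d)$. Finally, let $s$ be large and put $\theta=2^{R-s}$.

The \emph{window} at time $j$ consists of the steps from $j$ to $j+m$. We obtain cancellation from the interaction between the digits revealed in the window and those about $s$ places lower. Let $u=j-s+R$ and $\bb Y=(Z_{u,1},\dots,Z_{u,k})$, regarded as a vector in $\RR^{s+1}$ supported on $\{1,\dots,k\}$. For $l\ge u$, the vector $\tZ_l=\bb Z_l-2^{u-l}\bb Y$ involves none of the digits of $\bb Y$.

Let $\cF_l$ be the $\sigma$-algebra generated by $\bb Z_l\bmod\Gamma$. These increase with $l$, and $\cF_l$ determines $\bb Z_{l-1}$. Given $\cF_l$, the point $\bb Z_{l+n}\bmod\Gamma$ is uniform among the preimages of $\bb Z_l$ under multiplication by $2^n$. Let $\tz$ represent $\tZ_j$ in a fixed fundamental domain of $\Gamma$, and write $2^m\tZ_{j+m}\equiv\tz+\bb E\bmod2^m\Gamma$. Then $\tz,\bb Y,\bb E$ are independent, and $\bb E$ is uniform in $\Gamma/2^m\Gamma$. The first two generate $\cF_j$, and all three generate $\cF_{j+m}$. Moreover,
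\[
\prod_{l=j+1}^{j+m}F(\bb Z_l)=G(\bb Y,\bb E),\qquad G(\bb y,\bb E):=\prod_{\sigma_0=1}f_m\big(\sigma\cdot(\tz+\theta\bb y+\bb E)\big).
\]

Call $\sigma$ \emph{active} if $\norm{\sigma\cdot\tz}\le k\theta$. Call $\tz$ \emph{good} if there are at most $2^{3R/2}$ active vectors, and there is a set $I_0$ of at most $2C^2$ coordinates such that
\begin{equation}\label{eq:good}
|\EE_{\bb E}\,G(\bb y,\bb E)G(\bb y',\bb E)|\le2^{-kR}
\end{equation}
whenever $\bb y,\bb y'\in[0,1)^k$ agree on $I_0$ and $\norm{\bb y-\bb y'}_\infty\ge2^{-R/4}$. Here we exclude the null set of points $\bb y$ with some $\sigma\cdot(\tz+\theta\bb y)\in\frac12\ZZ$. Let $S$ be the set of $\sigma$ with $\sigma_0=1$ for which $\sigma\cdot(\tz+\bb E)$ is within $k\theta$ of $2^{m-1}\ZZ$. Its elements are active. The window \emph{succeeds} if:
\begin{enumerate}
\item[(S1)] $\tz$ is good;
\item[(S2)] $|S|<T$;
\item[(S3)] at most $k/6$ of $Y_1,\dots,Y_k$ lie outside $[2^{-R/8},1-2^{-R/8})$.
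\end{enumerate}

\begin{lemma}\label{lem:contract}
Let $V$ be a bounded function of $(\tz,\bb Y,\bb E)$ which, for fixed $\tz$ and $\bb E$, depends only on $(\sigma\cdot\bb Y)_{\sigma\in S}$. Then
\[
\norm{\EE\big[1_{\mathrm{success}}\,G(\bb Y,\bb E)V\mid\cF_j\big]}_2\le2^{-Km}\norm{V}_2.
\]
\end{lemma}
\begin{proof}
Fix a good $\tz$ and one of the at most $2^{mT}$ values $S_0$ of $S$ allowed by (S2). Choose at least $k/3$ disjoint pairs $\{i,i'\}\subset\{1,\dots,k\}\setminus I_0$ with $\sigma_i=\sigma_{i'}$ for all $\sigma\in S_0$. Condition on the sums $Y_i+Y_{i'}$ and on the unpaired coordinates. Then $\bb Y$ is uniform on a box $P$, and $V1_{S=S_0}$ is a function $v(\bb E)$. If $P$ contains a point satisfying (S3), then for at least $k/6$ pairs $Y_i$ ranges over an interval of length at least $2^{-R/8}$. Two applications of the Cauchy-Schwarz inequality and \eqref{eq:good} give
\begin{align*}
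\big(\EE_{\bb y\in P}|\EE_{\bb E}G(\bb y,\bb E)v(\bb E)|^2\big)^2
&\le\norm{v}_2^4\ \EE_{\bb y,\bb y'\in P}|\EE_{\bb E}G(\bb y,\bb E)G(\bb y',\bb E)|^2\\
&\le\norm{v}_2^4\big((2^{1-R/8})^{k/6}+2^{-2kR}\big)\le2^{-kR/100}\norm{v}_2^4.
\end{align*}
Integrating and summing over $S_0$, we obtain the factor $2^{mT-kR/400}\le2^{-Km}$.
\end{proof}

We next give a criterion for (S1). Let $j_0=j-\lceil\e s\rceil$, and suppose that $\bb Z_{j_0}$ is typical, with set of differences $\cE$. Start with $J=\emptyset$. As long as some $\bb a\in\cE$ has between $1$ and $C$ non-zero coordinates outside $J$, add them to $J$. At the end $|J|\le C^2$. For the vectors $\bb a\in\cE$ not supported in $J$, we can choose distinct coordinates $i=i(\bb a)\notin J$ with $a_i\ne0$. Let $J'$ be the set of these coordinates, and put $\sigma^*_i=-\operatorname{sgn}a_i$. By construction,
\begin{equation}\label{eq:J}
\text{if $\sigma,\sigma'\in\Omega(\bb Z_{j_0})$ are close and $\sigma|_{J'}=\sigma^*$, then they agree outside $J$.}
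\end{equation}
We make these choices depend only on $\cE$.

A \emph{test pair} $(Q,I)$ consists of a subcube whose fixed coordinates are $J\cup J'\cup\{1,\dots,k\}$, and one of the intervals of length $2^{R/2-s}$ partitioning $[-2k\theta,2k\theta)$. There are at most $2^R$ test pairs, and $|Q||I|\ge2^{R/3}$. The window is \emph{regular} if $\bb Z_{j_0}$ is typical and, for all test pairs,
\[
\tfrac14|Q||I|\le\#\{\sigma\in Q:\sigma\cdot\bb Z_j\in I\bmod1\}\le3|Q||I|.
\]

\begin{lemma}\label{lem:good}
If $j$ is free and the window at $j$ is regular, then $\tz$ is good.
\end{lemma}
\begin{proof}
Active vectors satisfy $\norm{\sigma\cdot\bb Z_j}\le2k\theta$. So they lie in $\Omega(\bb Z_{j_0})$, and there are at most $24k2^R\le2^{3R/2}$ of them. Take $I_0=J\cup J'$, let $\bb y,\bb y'$ be as in \eqref{eq:good}, and put $\bb z=\tz+\theta\bb y$ and $\bb z'=\tz+\theta\bb y'$. Call $\sigma$ \emph{crossing} if an integer $n_\sigma$ lies between $\sigma\cdot\bb z$ and $\sigma\cdot\bb z'$. Crossing vectors are active. By \eqref{eq:jumps}, $G(\bb y,\bb E)G(\bb y',\bb E)$ is, up to a fixed sign, a character of $\bb E$ times
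\begin{equation}\label{eq:cross}
\prod_{\sigma\text{ crossing},\ \sigma_0=1}p(n_\sigma+\sigma\cdot\bb E).
\end{equation}
Form a graph on the crossing vectors modulo sign, joining those which are not far.

We claim that at least $2^{R/3}/4$ of its components have odd size at most $2^{|J|}$. Put $\ell=\theta\norm{\bb y-\bb y'}_1$, so that $2^{3R/4-s}\le\ell\le k\theta$, and put $\xi=(2z_i)_{i\in J}$. Since $j$ is free, $\norm{2^a\xi_i}\ge2^{D-s}$ for all $0\le a<D$. Thus Lemma \ref{lem:odd} applies for large $s$. Let $\Theta$ be the arc it provides, and let $\omega$ be an element of the odd set.

Let $Q$ be the subcube with $\sigma_i=2\omega_i-1$ on $J$, with $\sigma=\sigma^*$ on $J'$, and with fixed signs on $\{1,\dots,k\}\setminus I_0$ such that $\sigma\cdot(\bb z-\bb z')=\ell$. A vector which agrees outside $J$ with an element of $Q$ is crossing exactly when its product with $\bb z$ lies in $[0,\ell)\bmod1$. By \eqref{eq:J}, the vectors $\sigma\in Q$ with $\sigma\cdot\bb z\in\Theta+\omega\cdot\xi$ therefore lie in distinct components of odd size at most $2^{|J|}$. On $Q$, the difference $\sigma\cdot(\bb Z_j-\bb z)\equiv\theta\sigma\cdot(\bb Y-\bb y)$ is a constant of size at most $k\theta$. So these vectors include all those counted by some test pair, which proves the claim.

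Choose one representative from each component. By Lemma \ref{lem:typical}(b), after discarding at most $C$ of them, the remaining ones $\sigma^{(1)},\sigma^{(2)},\dots$ are independent mod $2$. Fix the values modulo $2^m$ which the discarded forms and the elements of $\cE$ take at $\bb E$. There are at most $2^{2Cm}$ choices, and the indicator of each is an average of characters with unimodular coefficients. For each choice, \eqref{eq:cross} becomes $\pm\prod_ig_i(\sigma^{(i)}\cdot\bb E)$, where $g_i$ has the form in Lemma \ref{lem:fourier}, with one factor for each member of the component. The correlation of this product with any character is at most $\prod_i\norm{\hat g_i}_\infty$. So the left side of \eqref{eq:good} is at most $2^{2Cm}\gamma^{2^{R/3}/4-C}$, where $\gamma<1$ depends only on $C$. This is at most $2^{-kR}$.
\end{proof}

\subsection{Many windows}

\begin{lemma}\label{lem:fail}
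Let $L\ge s$, and let $\cW\subset[L]$ consist of $g$ times congruent modulo $m$. The probability that all of them are free and at least half of their windows fail is at most $2^{2L+2-Kmg/24}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:good}, one of the following four things happens for at least $g/8$ windows.

\emph{The point $\bb Z_{j_0}$ is atypical.} Among such windows we can select at least $mg/(24s)$ at mutual distance at least $2s$. The dyadic cubes of side $2^{-2s}$ containing the corresponding points are independent. By Lemma \ref{lem:typical}, the probability is at most $2^{L-Kmg/24}$.

\emph{Condition (S3) fails.} These events depend on disjoint sets of digits, and each has probability at most $2^k(2^{1-R/8})^{k/6}\le2^{-Km}$. This gives the bound $2^{L-Kmg/8}$.

\emph{Condition (S1) holds but (S2) fails.} Then $S$ contains $8K$ active vectors which are independent mod $2$. Given $\cF_j$, this has probability at most $(2^{3R/2}2^{1-m})^{8K}\le2^{-Km}$. The event lies in $\cF_{j+m}$, so we again get $2^{L-Kmg/8}$.

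\emph{The point $\bb Z_{j_0}$ is typical but the window is not regular.} For a test pair and $j_0\le l\le j$, put
\[
N_l=\#\{\sigma\in Q:\sigma\cdot\bb Z_l\in2^{j-l}I\bmod1\},\qquad\mu_l=2^{j-l}|Q||I|\ge2^{(j-l+R)/3}.
\]
By Lemma \ref{lem:typical}(c), $\frac12\le N_{j_0}/\mu_{j_0}\le2$. Say that a window with $\bb Z_{j_0}$ typical \emph{deviates at} $l\in[j_0,j)$ if, for some test pair, $N_l\le3\mu_l$ and $|N_{l+1}-N_l/2|>\mu_l^{3/4}$. Since $\sum_l2\mu_l^{-1/4}\le\frac14$, such a window is regular if it never deviates.

Given $\cF_l$, we have $2N_{l+1}-N_l=\sum_\sigma\pm(-1)^{\sigma\cdot\bb E'}$. Here $\bb E'$ is uniform in $\Gamma/2\Gamma$, the signs are fixed, and the sum is over the vectors counted by $N_l$, all of which lie in $\Omega(\bb Z_{j_0})$. By Lemma \ref{lem:typical}(a), these vectors split into $C+1$ classes of pairwise far vectors. Let $q=24(K+2)$. By Lemma \ref{lem:typical}(b), a class contains at most $C$ disjoint non-empty sets of size at most $q$ which sum to zero mod $2$. After removing at most $qC$ terms from each class, its remaining terms are thus $q$-wise independent. It follows that
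\[
\EE\big[(2N_{l+1}-N_l)^q\mid\cF_l\big]\ll_KN_l^{q/2}.
\]
Given $\cF_l$, the window at $j$ therefore deviates at $l$ with probability
\[
O_K\big(2^R2^{-(j-l+R)q/12}\big)\le2^{-(K+1)(j-l+R)}.
\]

Let $\rho_l$ be the largest value of $j-l+R$ over the $j\in\cW$ whose windows deviate at $l$, or $0$ if there is none. Then $\rho_l$ is $\cF_{l+1}$-measurable and $\EE[2^{K\rho_l}\mid\cF_l]\le2$. At most $2\rho_l/m$ windows deviate at $l$. So in the present case $\sum_{-s\le l<L}\rho_l\ge mg/16$, which has probability at most $2^{2L-Kmg/16}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:canc}]
Take $K\ge700/\delta$. Fix the set $\cT\subset[L]$ of free times, with $|\cT|\ge\delta L$. Choose $\cW\subset\cT\cap[0,L-m]$ in one class modulo $m$, of size $g\ge\delta L/(2m)$. Fix also the set $\cW'\subset\cW$ of times whose windows succeed. Lemma \ref{lem:fail} bounds the total contribution of the sets with $|\cW'|\le g/2$, so assume that $|\cW'|>g/2$.

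The integrand is now a product of factors bounded by $1$, and we give each factor a time $l$ at which it is $\cF_l$-measurable. The factor $F(\bb Z_l)$ has time $l$. The indicator of success or failure of the window at $j$ has time $j+m$. A constraint, or the indicator that a given time is or is not free, depends on the digits in an interval $[a,b)$ and has time $b+1$. Let $V_l$ be the conditional expectation, given $\cF_l$, of the product of the factors with time greater than $l$. Then $\norm{V_l}_2\le\norm{V_{l+1}}_2\le1$, and the expectation to be estimated is at most $\norm{V_0}_2$ in absolute value.

Let $j\in\cW'$. A constraint with time greater than $j$ can involve $\bb Y$ only if its interval contains $[u,j)$. In that case the whole integrand vanishes, because $j$ is required to be free. The indicators of freeness with time greater than $j$, and those of the later windows, do not involve $\bb Y$. If $l>j+m$ and $\phi(\sigma\cdot\bb Z_l)$ varies with $\bb Y$, then $\|4\sigma\cdot\tZ_l\|\le4k2^{u-l}$. Multiplying by $2^{l-j-m-1}$, we see that $\sigma\in S$.

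Thus Lemma \ref{lem:contract} applies, with $V$ the product of $V_{j+m}$ and of the constraints and indicators of freeness with time in $(j,j+m]$. It gives $\norm{V_j}_2\le2^{-Km}\norm{V_{j+m}}_2$. Hence $\norm{V_0}_2\le2^{-Kmg/2}$. Summing over $\cT$ and $\cW'$, we obtain the bound $2^{4L-K\delta L/48}\le2^{-10L}$.
\end{proof}

\section{Thue-Morse sequence}\label{sec:TM}

We now prove Theorem \ref{thm:TM}. The parameters $K,C,T,k,R,m,d$ of the previous section are no longer needed. Throughout this section $s$ is large, $f=t$ and $\beta=2/3$.

\subsection{Poisson approximation}
In the next two lemmas, $\bb v$ is uniform in $(\RR/2^m\ZZ)^{s-1}$, and $\sigma$ ranges over the $2^{s-2}$ sign vectors of length $s-1$ with first entry $1$. We use Odlyzko's theorem \cite{Odl}: uniformly for $q\le n-10n/\log n$, the span of $q$ random vectors in $\{\pm1\}^n$ contains a sign vector other than these vectors and their negatives with probability $4\binom q3(3/4)^n+O((7/10)^n)$.

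\begin{lemma}\label{lem:poisson}
Let $g_\sigma\colon\RR/2^m\ZZ\to\{\pm1\}$ equal $-1$ on a set of density $\mu_\sigma$, where $2^{s-2}\mu_\sigma\le s/100$. Then
\[
\EE\prod_\sigma g_\sigma(\sigma\cdot\bb v)=\exp\Big(-2\sum_\sigma\mu_\sigma\Big)+O(2^{-s/4}).
\]
\end{lemma}
\begin{proof}
Put $\Omega=\{\sigma:g_\sigma(\sigma\cdot\bb v)=-1\}$, $q=\floor{s/2}$ and $\rho=s/100$. Let $P=\sum(-2)^{|U|}$, where the sum is over linearly independent $U\subset\Omega$ with $|U|\le q$. Call an independent set of size at most $q$ \emph{exceptional} if it has size $q$ or its span contains a further vector $\sigma$.

If $\Omega$ is independent and $|\Omega|\le q$, then $P=(-1)^{|\Omega|}$. Otherwise each $U$ in the sum extends to an exceptional subset of $\Omega$. Hence, by Odlyzko's theorem,
\[
\EE\big|P-(-1)^{|\Omega|}\big|\le2\sum_{U\text{ exceptional}}3^{|U|}\prod_{\sigma\in U}\mu_\sigma\ll\frac{(3\rho)^q}{q!}+e^{3\rho}s^3(3/4)^s\ll2^{-s/4}.
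\]
Next, $\EE P$ is obtained from the expanded power series of $\exp(-2\sum\mu_\sigma)$ by dropping the tuples which are dependent or longer than $q$. A random tuple of length at most $q$ is dependent with probability at most $2^{q+2-s}$. So the dropped terms contribute $O(e^{2\rho}2^{-s/2}+(2\rho)^q/q!)=O(2^{-s/4})$.
\end{proof}

\begin{lemma}\label{lem:switch}
There is an absolute $\eta_0>0$ such that, for $m\ge2s$, odd $h$ and $|y|<1/2$,
\[
\EE\prod_\sigma\Delta_y\Delta_hf_m(\sigma\cdot\bb v)=\exp(-2^{s-1}\beta|y|)+O(2^{-\eta_0s}).
\]
\end{lemma}
\begin{proof}
The function $\Delta_hf_m$ jumps at the integers $n$ with $p(n)p(n+h)=-1$. One of $n,n+h$ is odd and has $\chi=1$, while $\chi=-1$ on two thirds of the even numbers. So there are $\beta+O(2^{-m})$ jumps per unit length, and $g=\Delta_y\Delta_hf_m$ equals $-1$ on a set of density $(\beta+O(2^{-m}))|y|$. If $2^s|y|\le s/100$, Lemma \ref{lem:poisson} finishes the proof.

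Otherwise we must show that the expectation is exponentially small. Choose $2\le\nu\le s$ with $s/400\le2^{s-\nu}|y|\le s/100$. Let $\Gamma'$ be the analogue of $\Gamma$ in $\RR^{s-1}$, and let $\bb u$ be uniform in $2^\nu\Gamma'/2^m\Gamma'$. By Cauchy-Schwarz, the square of the expectation is at most
\begin{equation}\label{eq:CS}
\EE_{\bb u}\EE_{\bb v}\prod_\sigma\Delta_{\sigma\cdot\bb u}\,g(\sigma\cdot\bb v).
\end{equation}
Let $2^\nu\mid a$. By \eqref{eq:jumps}, $\Delta_af_m$ jumps only at multiples of $2^{\nu-1}$. If $a$ has valuation exactly $\nu$, it jumps at all $n\equiv a\bmod2^{\nu+3}$, since $\chi(a)\chi(2a)=-1$. As $h$ is odd, $\Delta_ag=-1$ on a set of density at most $2^{2-\nu}|y|$, and at least $2^{-\nu-3}|y|$ in the latter case. The map $\sigma\mapsto2^{-\nu}\sigma\cdot\bb u\bmod2$ is a random affine function on $\FF_2^{s-2}$. Outside an event of probability $2^{1-s}$, it equals $1$ for at least half of the $\sigma$. By Lemma \ref{lem:poisson}, \eqref{eq:CS} is at most $e^{-s/12800}+O(2^{-s/4})$.
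\end{proof}

\subsection{The renewal equation}
Consider points $\bb z$ with no $\sigma\cdot\bb z$ in $\frac14\ZZ$. Since $\phi_t(-x)=-\phi_t(x)$ for $x\notin\frac14\ZZ$, on such points $F$ is invariant under permutations and sign changes of all $s+1$ coordinates. Also, $F(\bb z)=1$ if some $z_i\in\frac12\ZZ$, as the factors then come in equal pairs.

Put $M=10s$, and divide the digits into \emph{blocks} $B_a=[aM,(a+1)M)$. The digits in $B_a$ confine $\bb Z_{(a+1)M}$ to a closed cube of side $2^{-M}$. The block is \emph{synchronising} if no $\sigma\cdot\bb z$ takes a value in $\frac14\ZZ$ on this cube. In that case the values $F(\bb Z_j)$ for $j\ge(a+1)M$ do not depend on the digits below $B_a$. Even if the digits of all but one coordinate are given,
\begin{equation}\label{eq:sync}
\mathbb P(B_a\text{ is not synchronising})\le2^{s+2}(2s+3)2^{-M}.
\end{equation}

A \emph{type} is a pair $\tau=(i,\epsilon)$ with $0\le i\le s$ and $\epsilon\in\{0,1\}$. A block is \emph{quiet of type} $\tau$ if it is synchronising, coordinate $i$ is constantly $\epsilon$ on it, and no other coordinate is constant on it. A block which has a constant coordinate but is not quiet is \emph{defective}. By \eqref{eq:sync}, this has probability at most $2^{-18s}$.

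There is a \emph{cut} between $B_{a-1}$ and $B_a$ if they are quiet of the same type $(i,\epsilon)$. In that case
\begin{equation}\label{eq:cut}
\prod_{aM<j\le(a+1)M}F(\bb Z_j)=1,
\end{equation}
because we may replace all lower digits of coordinate $i$ by $\epsilon$, which makes $Z_{j,i}$ an integer. Put $\Pi_k=\prod_{M<j\le kM}F(\bb Z_j)$ and
\[
W_k(\tau,\tau')=2^{kM}\,\EE\,\Pi_k1_{\mathcal N},
\]
where $\mathcal N$ is the event that $B_0$ is quiet of type $\tau$, that $B_{k-1}$ is quiet of type $\tau'$, and that there is no cut among $B_0,\dots,B_{k-1}$. We allow the symbol $*$ in place of $\tau$ or $\tau'$, meaning that the corresponding condition is omitted. The cuts split $\Pi_k$ into factors which depend on disjoint sets of digits. Therefore
\begin{equation}\label{eq:renewal}
2^{kM}A((k-1)M)=\sum_{n\ge1}\ \sum_{k_1+\dots+k_n=k}\ \sum_{\tau_1,\dots,\tau_{n-1}}\ \prod_{a=1}^nW_{k_a}(\tau_{a-1},\tau_a),
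\end{equation}
where $\tau_0=\tau_n=*$ and the other $\tau_a$ are types. By symmetry, the sums over types
\[
w_k=\sum_{\tau'}W_k(\tau,\tau'),\qquad w_k^+=\sum_{\tau'}|W_k(\tau,\tau')|
\]
do not depend on the type $\tau$.

\begin{proposition}\label{prop:weights}
We have $\sum_k2^k|W_k(\tau,\tau')|<\infty$ for all $\tau,\tau'$, including $*$. Put $\kappa=2Ms2^{-s}/\beta$. For an absolute $\eta_1\in(0,\frac12)$, the quantities
\[
w_1-1,\qquad w_2+w_3-\kappa,\qquad\sum_{k\ge4}2^k|w_k|
\]
are $O(2^{-(1+\eta_1)s})$, and the same holds with $w_k^+$ in place of $w_k$.
\end{proposition}
\begin{proof}
The bound on defective blocks gives $w_1=w_1^+=1+O(2^{-8s})$. Let $k\ge2$, $L=kM$ and $\delta=\min(10^{-3},\eta_0/100)$. Let $\cG$ be the event that at least $\delta(L-M)$ times in $[M,L)$ are free.

\emph{Many free times.} By inclusion-exclusion over the cuts and their types, $1_{\mathcal N}$ is a signed sum of at most $(2s+3)^{k-1}\le2^{L-M}$ products of constraints. By Proposition \ref{prop:canc} and stationarity, $\cG$ contributes at most $2^{L-9(L-M)}\le2^{-3L}$ to $W_k$. This is negligible, so from now on we work on $\mathcal N\setminus\cG$.

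\emph{Three runs, or a defective block.} Put $s'=s-2D$. An interval of length $s'$ in $[0,L)$ is \emph{covered} if some coordinate is constant on it. A \emph{run} is a coordinate together with a maximal interval in $[0,L)$ which avoids the defective blocks, on which that coordinate is constant, and which has length at least $s'$. As there is no cut, no run contains two whole blocks.

Each covered interval lies in a run or meets a defective block. A given run of length $\ell<3M$ accounts for $\ell-s'+1$ intervals, and occurs with probability at most $2^{1-\ell}$. A given defective block accounts for at most $11s$ intervals, and occurs with probability at most $2^{-18s}$. These bounds multiply, since the objects involve disjoint sets of digits.

At least $L-M-\delta L$ intervals are covered. If $\tau,\tau'$ are types, then every uncovered interval corresponds to a free time in $[M,L)$, so at least $L-s-\delta L$ are covered. Suppose that there are $n$ objects in all, of which $n'$ are defective blocks. Each accounts for at most $3M$ intervals, so $k\le7n$. The family of objects can then be chosen in at most $\binom{O(s^3n)}{n}\le s^{4n}$ ways. For types $\tau,\tau'$, the contribution to $2^k|W_k|$ is therefore at most
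\[
2^{k+L}s^{4n}\,2^{-(L-s-\delta L)}\,2^{(2-s')n-6sn'}\le2^{s-0.9sn-6sn'}.
\]
In general the same holds with an extra factor $2^M$. Summing over $n$, $n'$ and $k\le7n$ proves the first assertion. For types, the terms with $n\ge3$ or $n'\ge1$ contribute $O(2^{-3s/2})$ in total, even after summation over $\tau'$.

\emph{Two runs.} Let $\tau=(i,\epsilon)$ and $\tau'=(i',\epsilon')$. In the remaining case there are exactly two runs, $[0,b)$ in coordinate $i$ and $[b',L)$ in coordinate $i'$, where
\[
M\le b<2M,\qquad L-2M<b'\le L-M,\qquad k\le14.
\]
Put $\ell=b-b'$. The number of free times is $\max(0,s'-1-\ell)$, and it is less than $\delta(L-M)$. So the runs overlap. It follows that $i\ne i'$ and $k\le3$, and then that $\ell\ge(1-21\delta)s$. The values $\ell>3s$ contribute $O(s^22^{-3s})$. Each pair $(b,\ell)$ with $\ell\le3s$ determines $k$, and all pairs with $s'\le\ell\le3s$ occur.

Fix these data. Consider the event that coordinate $i$ equals $\epsilon$ on $[0,b)$ but not at $b$, and coordinate $i'$ equals $\epsilon'$ on $[b',L)$ but not at $b'-1$. It has probability $2^{-L-\ell-2}$. Given this event, the probability that some block is not synchronising, or that some coordinate is constant on an interval of length $s'$ in $[0,L)$ other than within the two runs, is $O(s^22^{-s'})$. If neither happens, we are in the case under consideration. With a total error $O(2^{-3s/2})$, we may thus integrate $\Pi_k$ over the whole event, and also replace the digits $e_{l,i}$ with $l<0$ by $\epsilon$.

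By symmetry we may assume that $i,i'\ne0$. Now $Z_{j,i}\in\frac12\ZZ$ for $j\le b+1$. With $m=L-b-1\ge2s$ and $\bb v=2^m\bb Z_L$, it follows that
\[
\Pi_k=\prod_{\sigma_0=1}f_m(\sigma\cdot\bb v).
\]
Here $h=2v_i$ is an odd integer. Modulo $2^{m+1}$, the number $y=2v_{i'}$ is uniform in $(-1)^{\epsilon'}[2^{-\ell-1},2^{-\ell}]$. The other $s-1$ coordinates of $\bb v$ are uniform, and all coordinates are independent. Taking the product over $\sigma_i$ and $\sigma_{i'}$ first, we obtain a translate of $\Delta_y\Delta_hf_m$. By Lemma \ref{lem:switch}, the contribution to $W_k(\tau,\tau')$ is
\[
\frac12\int_{2^{-\ell-1}}^{2^{-\ell}}\exp(-2^{s-1}\beta y)\,dy+O(2^{-\ell-\eta_0s}).
\]
Sum over $\ell$, over the $M$ values of $b$ and over the $2s$ values of $\tau'$. The errors add up to $O(s^22^{-(1+\eta_0-21\delta)s})$. The ranges $y>2^{-s'}$ and $y<2^{-3s}$ contribute $O(2^{-2s})$, so up to this error the main terms add up to
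\[
Ms\int_0^\infty\exp(-2^{s-1}\beta y)\,dy=\kappa.
\]
They are positive, so the estimate holds for $w_2^++w_3^+$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TM}]
By Proposition \ref{prop:order}, only \eqref{eq:main} remains. Put $w(x)=\sum w_kx^k$ and $w^+(x)=\sum w_k^+x^k$. Both series converge for $|x|\le2$, and both equal $x+\kappa+O(2^{-(1+\eta_1)s})$ when $|x-1|\le2\kappa$. So there are real numbers
\[
x_\pm=1-\kappa+O(2^{-(1+\eta_1)s})\qquad\text{with}\qquad w^+(x_-)<1<w(x_+).
\]
By \eqref{eq:renewal}, the series $\sum_kx_-^k2^{kM}A((k-1)M)$ converges. Lemma \ref{lem:A} gives $(2\lambda)^M\le1/x_-$.

For the converse, let $u_k$ be $2^{kM}$ times the integral of $\Pi_k$ over the event that $B_0$ is quiet of a given type and $B_{k-1}$ is quiet. Splitting at the cuts gives $\sum u_kx^k=w(x)/(1-w(x))$, which has a pole in $(0,x_+)$. Hence $\limsup|u_k|^{1/k}\ge1/x_+$.

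We compare $u_k$ with $A(L-M)$, where $L=kM$. The event defining $u_k$ is a disjoint union of $O_s(1)$ events, each of which confines the $2s+2$ coordinates of $\bb Z_L$ and $\bb Z_M\equiv2^{L-M}\bb Z_L$ to intervals. Convolve the indicator of each interval with the uniform measure on $[0,2^{-2L}]$. This changes the expectation by $O_s(2^{-2L})$, and the Fourier coefficients of each smoothed indicator have $\ell^1$-norm $O(L)$. For every $\bb a\in\ZZ^{s+1}$ we have
\[
|\EE\,\Pi_k\,e(\bb a\cdot\bb Z_L)|\le A(L-M).
\]
Indeed, $\Pi_k$ is a $\Gamma$-invariant function of $\bb Z_L$, so the expectation vanishes unless $\bb a$ is an integer combination of sign vectors. In that case the Gowers-Cauchy-Schwarz inequality applies. Thus $|u_k|\ll_sL^{2s+2}(2\lambda)^L+2^{-L}$, and so $(2\lambda)^M\ge1/x_+$.

Since $\log(2\lambda)=(1-2^sc_s)\log2$, we conclude that
\begin{equation}\label{eq:final}
c_s=2^{-s}-\frac{2}{\beta\log2}\,s4^{-s}+O(2^{-(2+\eta_1)s}).
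\end{equation}
For $\beta=2/3$ this is \eqref{eq:main}.
\end{proof}

\section{Rudin-Shapiro sequence}\label{sec:RS}

Now let $f=r$. Sections \ref{sec:exist} and \ref{sec:canc} already cover this case. Section \ref{sec:TM} used two facts specific to $t$, namely the density of jumps and the symmetry of $F$. The next two lemmas replace them.

\begin{lemma}\label{lem:switchRS}
Lemma \ref{lem:switch} holds for $f=r$ with $\beta=3/2$.
\end{lemma}
\begin{proof}
Since $h$ is odd, \eqref{eq:jumps} shows that $\Delta_hr_m$ jumps at every point of $\frac12+\ZZ$. The function $\chi_r$ is constant on each odd class modulo $4$ and has mean zero on each even class. So $p(n)p(n+h)=-1$ for a proportion $\frac12+O(2^{-m})$ of the integers $n$. There are thus $\frac32+O(2^{-m})$ jumps per unit length. The rest of the proof is unchanged.
\end{proof}

The function $F$ is now symmetric only up to a coboundary. For $1\le l\le s$, put
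\[
F_l(\bb z)=\prod_{\sigma_l=1}\phi_r(\sigma\cdot\bb z),\qquad H_l(\bb z)=\prod_{\sigma_0=1,\ \sigma_l=-1}\phi_t(\sigma\cdot\bb z).
\]
Thus $F_l$ is obtained from $F$ by exchanging coordinates $0$ and $l$. For $x\notin\frac14\ZZ$ we have $\phi_r(x)\phi_r(-x)=-\phi_t(x)\phi_t(2x)$. Hence, if no $\sigma\cdot\bb z$ lies in $\frac14\ZZ$,
\begin{equation}\label{eq:cob}
F(\bb z)=F_l(\bb z)H_l(\bb z)H_l(2\bb z).
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $B_a$ be quiet of type $(i,\epsilon)$. Then the sign $H(B_a):=H_l(\bb Z_{(a+1)M})$ depends only on the digits in $B_a$, and is the same for all $l\notin\{0,i\}$. It equals $1$ if $i\ne0$. At a cut, the product in \eqref{eq:cut} equals $H(B_{a-1})H(B_a)$.
\end{lemma}
\begin{proof}
As the block is synchronising, we may evaluate $H_l$ at any point $\bb z$ of its cube. Choose one with $z_i\in\ZZ$. If $i\ne0$, the factors come in equal pairs. If $i=0$ and $l\ne l'$, then $H_lH_{l'}$ is the product of $\phi_t(\sigma\cdot\bb z)$ over $\sigma_0=1$, $\sigma_l\ne\sigma_{l'}$. Negating $\sigma_1,\dots,\sigma_s$ groups these factors into $2^{s-2}$ pairs with product $-1$, so $H_lH_{l'}=1$.

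At a cut we may again assume that $Z_{j,i}\in\ZZ$. Then $F_l(\bb Z_j)=1$, and the remaining factors in \eqref{eq:cob} telescope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RS}]
In the definition of $W_k(\tau,\tau')$, multiply $\Pi_k$ by $H(B_0)$ if $\tau\ne*$, and by $H(B_{k-1})$ if $\tau'\ne*$. Insert both factors in the definition of $u_k$. By Lemma \ref{lem:gauge}, equation \eqref{eq:renewal} and the decomposition of $u_k$ at the cuts remain valid.

Let $\tau=(i,\epsilon)$ and $\tau'=(i',\epsilon')$ be types. By \eqref{eq:cob}, the new integrand is $\prod_{M<j\le kM}F_l(\bb Z_j)$ for any $l\notin\{0,i,i'\}$. If $i,i'\ne0$, it is also equal to $\Pi_k$. Permutations of the coordinates permute the functions $F,F_1,\dots,F_s$, and $F_l$ is invariant under sign changes of the coordinates other than $l$. Hence $w_k$ and $w_k^+$ still do not depend on $\tau$, and in the case of two runs we may still assume that $i,i'\ne0$.

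The factors $H(B)$ are absorbed into the constraints when Proposition \ref{prop:canc} is applied, and they are constant on each of the events used to bound $u_k$. Proposition \ref{prop:weights} and \eqref{eq:final} therefore follow as before, using Lemma \ref{lem:switchRS}, with $\beta=3/2$. Together with Proposition \ref{prop:order}, this proves the theorem.
\end{proof}

\section{Closing remarks}

Formula \eqref{eq:final} has a simple reading. Keeping a run alive costs a factor $1/2$ per digit, which accounts for the term $2^{-s}$. At each position the run may pass to any of the $s$ other coordinates, with relative weight about $2^{1-s}/\beta$. The sequence enters only through the density $\beta$ of jumps of its derivative with an odd shift.

We have not optimised $\eta$, and \eqref{eq:final} gives no useful numerical information for small $s$. The error term in Lemma \ref{lem:poisson} suggests what comes next. The most frequent dependent sets of sign vectors are parallelograms, and heuristically they change the weight above by a relative amount of order $(3/4)^s$. This leads to the following statement, which we have not proved.

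\begin{conjecture*}
The error terms in Theorems \ref{thm:TM} and \ref{thm:RS} are $O\big(s(3/16)^s\big)$.
\end{conjecture*}

\end{document}
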